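\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{\bf A short proof of the product theorem for\\
$r$-cross $t$-intersecting families of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a vector space of dimension $n$ over $\mathbb{F}_q$. Families
$\cF_1,\ldots,\cF_r$ of subspaces of dimensions $k_1\geq\cdots\geq k_r$ are
$r$-cross $t$-intersecting when any $r$ subspaces, one from each family, share a
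$t$-dimensional subspace. Cao, Lu, Lv and Wang proved that for
$n\geq k_1+k_2+t+1$ the product of the sizes is largest exactly when the families
consist of all subspaces of their dimensions through one $t$-dimensional
subspace. We give a short proof with no covering numbers and no case analysis.
One inequality bounds the size of each family by a ratio of two maximum degrees,
and these ratios cancel in the product. The same inequality also gives a short
proof of their theorem on non-trivial cross $t$-intersecting families.
\end{abstract}

\section{Introduction}

Throughout, $V$ is a vector space of dimension $n$ over $\mathbb{F}_q$ and $t$ is
a positive integer. A subspace of dimension $k$ is called a $k$-subspace, and a
$1$-subspace is also called a \emph{point}. We write ${V\brack k}$ for the set of
$k$-subspaces of $V$, and
\[
[m]=\frac{q^m-1}{q-1},\qquad
{m\brack i}=\frac{[m][m-1]\cdots[m-i+1]}{[i][i-1]\cdots[1]}.
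\]
For an $s$-subspace $S$ with $s\leq k$, the family $\cC(k,S)$ of all
$k$-subspaces containing $S$ has size ${n-s\brack k-s}$.

A \emph{$t$-cover} of a family $\cF$ is a subspace that meets every member of
$\cF$ in dimension at least $t$. The least dimension of a $t$-cover is the
\emph{$t$-covering number}, and $\cF$ is \emph{$t$-intersecting} if each of its
members is a $t$-cover. The Erd\H{o}s--Ko--Rado theorem for vector spaces
\cite{Hsieh,FW,Tanaka} says that for $n\geq 2k$ a $t$-intersecting family of
$k$-subspaces has at most ${n-t\brack k-t}$ members.

Families $\cF_i\subseteq{V\brack k_i}$ $(1\leq i\leq r)$ are \emph{$r$-cross
$t$-intersecting} if $\dim(F_1\cap\cdots\cap F_r)\geq t$ whenever
$F_i\in\cF_i$ for all $i$. For $r=2$ we say \emph{cross $t$-intersecting}. The
families are \emph{non-trivial} if no $t$-subspace lies in every member of
$\cF_1\cup\cdots\cup\cF_r$.

The largest product of sizes for $r=2$ was studied by Tokushige \cite{Tok} when
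$k_1=k_2$, using eigenvalues, and by Suda and Tanaka \cite{ST} when $t=1$, using
semidefinite programming. Motivated by a conjecture of Frankl and Tokushige
\cite{FT}, Cao, Lu, Lv and Wang \cite[Theorem~1.1]{CLLW} proved the following
theorem for $n\geq k_1+k_2+t+1$. Since $t\geq1$, the range stated here contains
theirs.

\begin{thm}\label{main1}
Let $r\geq2$ and $k_1\geq\cdots\geq k_r\geq t$. Assume that $n\geq k_1+k_2+2$,
or that $n\geq k_1+k_2+1$ and $q\geq3$. Then any $r$-cross $t$-intersecting
families $\cF_i\subseteq{V\brack k_i}$ $(1\leq i\leq r)$ satisfy
\[
\prod_{i=1}^r|\cF_i|\leq\prod_{i=1}^r{n-t\brack k_i-t},
\]
with equality if and only if there is a $t$-subspace $T$ such that
$\cF_i=\cC(k_i,T)$ for all $i$.
\end{thm}

Wen and Lv \cite{WL} proved this with $k_r$ in place of $k_2$ in the condition
on $n$; our argument gives that too (Remark~\ref{range}). For $r\geq3$, Li, Lv
and Wen \cite{LLW} obtained the range $n\geq\frac{r}{r-1}(k_1+t)+1$ by a longer
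argument, and we do not recover that range.

The simplest earlier proof of Theorem~\ref{main1} that we know is the one of Wen
and Lv, which we describe from the accounts in \cite[Section~2]{LLW} and
\cite[Section~2]{LWY}. It builds a chain of subspaces to bound each family in
terms of two $t$-covering numbers, regroups the factors of these bounds, and
shows that each regrouped factor decreases as its covering number grows.

We work with degrees instead. Put $\cF_S=\{F\in\cF\mid S\subseteq F\}$, and let
$\Delta(\cF)$ be the maximum of $|\cF_T|$ over all $t$-subspaces $T$. A single
extremal choice shows that non-empty cross $t$-intersecting families
$\cF\subseteq{V\brack k}$ and $\cG\subseteq{V\brack\ell}$ with $n\geq k+\ell+2$
satisfy
\begin{equation}\label{idea}
|\cG|\leq{n-t\brack k-t}\frac{\Delta(\cG)}{\Delta(\cF)}.
\end{equation}
When this is multiplied over the pairs
$(\cF_1,\cF_2),(\cF_2,\cF_3),\ldots,(\cF_r,\cF_1)$, the degrees cancel and the
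bound of Theorem~\ref{main1} remains.

Our second application needs three more families. For a $t$-subspace $X$, an
$(\ell+1)$-subspace $M\supset X$ and a $(t+1)$-subspace $S$, put
\begin{align*}
\cA(k,X,M)&=\{F\in\cC(k,X)\mid\dim(F\cap M)\geq t+1\},\\
\cB(\ell,X,M)&=\cC(\ell,X)\cup\textstyle{M\brack\ell},\\
\cD(\ell,S)&=\left\{G\in\textstyle{V\brack\ell}\mid\dim(G\cap S)\geq t\right\}.
\end{align*}
The next result is \cite[Theorem~1.2]{CLLW}, except that the three triples in
(i) are excluded there. The original proof treats five cases for the two
covering numbers and relies on ten lemmas of inequalities.

\begin{thm}\label{main2}
Let $k_1\geq k_2\geq t+1$ and $n\geq k_1+k_2+t+3$, and let
$\cF_1\subseteq{V\brack k_1}$ and $\cF_2\subseteq{V\brack k_2}$ be non-trivial
cross $t$-intersecting families.
\begin{enumerate}[{\rm(i)}]
\item If $k_2\geq2t+1$, or $(k_1,k_2,t)\in\{(2,2,1),(3,2,1),(4,2,1)\}$, then
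\[
|\cF_1||\cF_2|\leq
\left({n-t\brack k_1-t}-q^{(k_2+1-t)(k_1-t)}{n-k_2-1\brack k_1-t}\right)
\left({n-t\brack k_2-t}+q^{k_2+1-t}[t]\right).
\]
The extremal pairs are $(\cA(k_1,X,M),\cB(k_2,X,M))$, where $X\subset M$,
$\dim X=t$ and $\dim M=k_2+1$.
\item In all other cases,
\[
|\cF_1||\cF_2|\leq{n-t-1\brack k_1-t-1}
\left(q^{k_2-t}[t+1]{n-t-1\brack k_2-t}+{n-t-1\brack k_2-t-1}\right).
\]
The extremal pairs are $(\cC(k_1,S),\cD(k_2,S))$, where $\dim S=t+1$.
\end{enumerate}
When $k_1=k_2$, the two families of an extremal pair may also be interchanged.
\end{thm}

\begin{rema}
Several ingredients are known. Lemma~\ref{branch} is a form of the standard
branching step; compare \cite[Lemma~2.4]{CLLW} and \cite[Lemma~2.2]{WL}. The
union bound over the $t$-subspaces of a cover is used in both of those papers.
Choosing a largest subspace that lies in many members is the basic device of
spread approximation \cite{KZ}; see \cite{IK} for vector spaces. Estimates
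involving covering numbers are matched cyclically in \cite{LLW}, and the three
cases in Section~\ref{sec3} come from \cite[Lemma~3.1]{CLLW}. Our contribution is
the inequality \eqref{idea}, which we have not seen elsewhere, and the shorter
proofs that result from it. The third theorem of \cite{CLLW}, on a single
$r$-wise $t$-intersecting family, is not considered here.
\end{rema}

Section~\ref{sec2} contains the whole proof of Theorem~\ref{main1}.
Section~\ref{sec3} proves Theorem~\ref{main2}, using three inequalities that are
checked in Section~\ref{sec4}. Only elementary counting formulas for subspaces
are assumed.

\section{$r$-cross $t$-intersecting families with the largest product}\label{sec2}

Let $t\leq k<n$ and $t\leq\ell$. For $0\leq m<m'$ we have
$[m]/[m']<[m+1]/[m'+1]<q^{m-m'}$. Comparing factors one at a time gives, for
$0\leq j\leq k-t$ and with $0^0=1$,
\begin{equation}\label{gauss}
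{t+j\brack t}\leq[t+1]^j,\qquad
{n-t-j\brack k-t-j}\leq\left(\frac{[k-t]}{[n-t]}\right)^j{n-t\brack k-t}.
\end{equation}
Since $[m]<q^m/(q-1)$, we also have
\begin{equation}\label{theta}
\theta(k,\ell):=[t+1]\,[\ell-t+1]\,\frac{[k-t]}{[n-t]}
<\frac{q^{k+\ell+2-n}}{(q-1)^2}.
\end{equation}

\begin{lemma}\label{branch}
Let $G\in{V\brack\ell}$ be a $t$-cover of $\cF$, and let $S$ be a subspace with
$\dim(S\cap G)<t$. Then $|\cF_S|\leq[\ell-t+1]\,|\cF_{S'}|$ for some subspace
$S'\supset S$ of dimension $\dim S+1$.
\end{lemma}

\begin{proof}
Choose an $(\ell-t+1)$-subspace $H$ in a complement of $S\cap G$ in $G$. Every
$F\in\cF$ contains a point of $H$, because $\dim(F\cap G)+\dim H>\ell$. So
$\cF_S$ is the union of the families $\cF_{S+Z}$, where $Z$ runs over the
$[\ell-t+1]$ points of $H$. Take the largest of them.
\end{proof}

\begin{lemma}\label{key}
Let $\cF\subseteq{V\brack k}$ and $\cG\subseteq{V\brack\ell}$ be non-empty and
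cross $t$-intersecting, and let $T$ be a $t$-subspace with
$|\cF_T|=\Delta(\cF)$. Then $\cG$ has a $t$-cover $S\supseteq T$, of dimension
$t+j$ say, such that
\[
|\cG|\leq\theta(k,\ell)^j{n-t\brack k-t}\frac{\Delta(\cG)}{\Delta(\cF)}.
\]
\end{lemma}

\begin{proof}
Take $j$ as large as possible such that some $(t+j)$-subspace $S\supseteq T$
satisfies
\[
\Delta(\cF)\leq[\ell-t+1]^j\,|\cF_S|.
\]
The value $j=0$ qualifies, and $j\leq k-t$ because $\cF_S\neq\emptyset$. If
$\dim(S\cap G)<t$ for some $G\in\cG$, then Lemma~\ref{branch} shows that $j+1$
qualifies too. Hence every member of $\cG$ contains a $t$-subspace of $S$. We now
have
\[
|\cG|\leq{t+j\brack t}\Delta(\cG)\qquad\text{and}\qquad
\Delta(\cF)\leq[\ell-t+1]^j{n-t-j\brack k-t-j}.
\]
Multiply these and apply \eqref{gauss}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main1}]
We may assume that no family is empty, so any two of them are cross
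$t$-intersecting. Read indices modulo $r$. By \eqref{theta}, each
$\theta_i=\theta(k_i,k_{i+1})$ is less than $1$. Choose a $t$-subspace $T_i$
lying in $\Delta(\cF_i)$ members of $\cF_i$. Lemma~\ref{key} gives a $t$-cover of
$\cF_{i+1}$ that contains $T_i$ and has dimension $t+j_i$, with
\begin{equation}\label{cycle}
|\cF_{i+1}|\leq\theta_i^{\,j_i}{n-t\brack k_i-t}
\frac{\Delta(\cF_{i+1})}{\Delta(\cF_i)}.
\end{equation}
The product of these $r$ inequalities is the required bound.

If equality holds, then every $j_i$ is $0$, so
$\cF_{i+1}\subseteq\cC(k_{i+1},T_i)$ for all $i$. Comparing sizes shows that all
these inclusions are equalities. Then $T_i$ is the only $t$-subspace lying in
every member of $\cF_{i+1}$, and so $T_{i+1}=T_i$. The converse is clear.
\end{proof}

\begin{rema}\label{range}
To replace $k_2$ by $k_r$ in the hypothesis, run the proof of Lemma~\ref{key}
for $\cF_i$ with $\ell=\min_{h\neq i}k_h$. Each intersection
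$\bigcap_{h\neq i}F_h$ with $F_h\in\cF_h$ is a $t$-cover of $\cF_i$ of dimension
at most $\ell$. By Lemma~\ref{branch}, $S$ meets all these intersections in
dimension at least $t$, so it is a $t$-cover of $\cF_{i+1}$. Thus \eqref{cycle}
holds with $\theta_i=\theta(k_i,\ell)$, where $k_i+\ell\leq k_1+k_r$.
\end{rema}

\section{Non-trivial cross $t$-intersecting families with the largest product}
\label{sec3}

From now on $n,k_1,k_2,t$ are as in Theorem~\ref{main2}, and $(k,\ell)$ is
$(k_1,k_2)$ or $(k_2,k_1)$. Put
\[
N=n-t,\quad a=k_1-t,\quad b=k_2-t,\quad x=k-t,\quad y=\ell-t,
\]
so that $a\geq b\geq1$ and $N\geq a+b+2t+3$. For a family $\cF$ of
$m$-subspaces, write $\mu(\cF)=|\cF|/{N\brack m-t}$.

In a space of dimension $N$, a given point lies in a proportion
$\eps_x=[x]/[N]$ of the $x$-subspaces. Let $p(x,y)$ be the proportion of
$x$-subspaces that meet a given $(y+1)$-subspace in a non-zero subspace. Write
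\begin{align*}
u&=[y+1]\eps_x, & P(x,y)&=p(x,y)(1+\gamma_y),\\
\gamma_y&=q^{y+1}[t]\Big/{N\brack y}, & Q(x,y)&=\eps_x\bigl([t+1]-q[t]\eps_y\bigr).
\end{align*}
Note that $u<q^{x+y+1-N}\leq q^{-2t-2}\leq1/16$.

\begin{lemma}\label{sizes}
The pairs $(\cA(k,X,M),\cB(\ell,X,M))$ and $(\cC(k,S),\cD(\ell,S))$ are
non-trivial and cross $t$-intersecting. For these pairs $(\cF,\cG)$, the value of
$\mu(\cF)\mu(\cG)$ is $P(x,y)$ and $Q(x,y)$, respectively.
\end{lemma}

\begin{proof}
A member of $\cA$ meets every hyperplane of $M$ in dimension at least $t$, and
these hyperplanes have zero intersection. So the first pair is cross
$t$-intersecting and non-trivial. The second pair is clearly cross
$t$-intersecting, and it is non-trivial because $\cD$ contains $\cC(\ell,T)$ for
every $t$-subspace $T$ of $S$.

Passing to $V/X$ gives $\mu(\cA)=p(x,y)$. Exactly
$[\ell+1]-[y+1]=q^{y+1}[t]$ hyperplanes of $M$ do not contain $X$, so
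$\mu(\cB)=1+\gamma_y$. Clearly $\mu(\cC)=\eps_x$. Finally, summing
$|\cC(\ell,T)|$ over the $t$-subspaces $T$ of $S$ counts each member of
$\cC(\ell,S)$ exactly $[t+1]=1+q[t]$ times and each other member of $\cD$ once.
Hence $\mu(\cD)=[t+1]-q[t]\eps_y$.
\end{proof}

The number of $x$-subspaces meeting a given $(y+1)$-subspace only in $0$ is
$q^{x(y+1)}{N-y-1\brack x}$ \cite[Lemma~9.3.2]{BCN}, and
${N\brack y}=q^y{N-1\brack y}+{N-1\brack y-1}$. So the bounds in (i) and (ii) of
Theorem~\ref{main2} equal ${N\brack a}{N\brack b}$ times $P(a,b)$ and $Q(a,b)$,
respectively.

\begin{proof}[\bf Proof of Theorem~\ref{main2}]
Let $\cF\subseteq{V\brack k}$ and $\cG\subseteq{V\brack\ell}$ be a non-trivial
cross $t$-intersecting pair with the largest product of sizes. Whichever of the
two families is called $\cF$, Lemmas~\ref{sizes} and~\ref{ineq1} give
\begin{equation}\label{lower}
\mu(\cF)\mu(\cG)\geq P(x,y)>u\,(1-q^{-2t-2})\geq\tfrac{15}{16}u.
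\end{equation}

Apply Lemma~\ref{key} to $(\cF,\cG)$ and to $(\cG,\cF)$, obtaining exponents $j$
and $j'$, and name the families so that $j\geq j'$. Multiplying the two
inequalities gives
\[
\mu(\cF)\mu(\cG)\leq\theta(k,\ell)^j\,\theta(\ell,k)^{j'}.
\]
Here $\theta(k,\ell)=[t+1]u$, and both values of $\theta$ are less than
$q^{-t-1}$ by \eqref{theta}. If $j+j'\geq2$, the right side is at most
$[t+1]u\,q^{-t-1}\leq u(1-q^{-t-1})$, contrary to \eqref{lower}. Hence $j'=0$
and $j\leq1$.

Let $X$ be the $t$-subspace with $|\cF_X|=\Delta(\cF)$ used in the first
application. Since $j'=0$, we have $\Delta(\cF)=|\cF|$, so $X$ lies in every
member of $\cF$. By non-triviality, $\cG'=\cG\setminus\cG_X$ is not empty.
Therefore $j=1$, and $\cG$ has a $t$-cover $S\supset X$ of dimension $t+1$.

For $G\in\cG'$, the intersection $G\cap S$ is a $t$-subspace other than $X$.
Thus $\dim(G\cap X)=t-1$ and $\dim(G+X)=\ell+1$. For $F\in\cF$ it follows that
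$F\cap G\not\subseteq X$, and so
\begin{equation}\label{inA}
\cF\subseteq\cA(k,X,G+X)\qquad\text{for every }G\in\cG'.
\end{equation}

\medskip\noindent\textbf{Case 1.} All $G\in\cG'$ give the same subspace $M=G+X$.

Then $\cF\subseteq\cA(k,X,M)$ and $\cG\subseteq\cB(\ell,X,M)$. Both inclusions
are equalities, since the product is maximum.

\medskip\noindent\textbf{Case 2.} Every member of $\cF$ contains $S$.

Then $\cF\subseteq\cC(k,S)$ and $\cG\subseteq\cD(\ell,S)$, and again both
inclusions are equalities.

\medskip\noindent\textbf{Case 3.} Two members of $\cG'$ give different subspaces
$M_1$ and $M_2$, and some $F_0\in\cF$ does not contain $S$.

By \eqref{inA}, for each $F\in\cF$ the quotient $F/X$ contains a point of $M_1/X$
and a point of $M_2/X$. So it contains one of the at most $[y]$ points common to
these two spaces, or one of at most $[y+1]^2$ subspaces of dimension $2$ spanned
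by a point of each. By \eqref{gauss},
\[
\mu(\cF)\leq[y]\eps_x+[y+1]^2\eps_x^2<u/q+u^2<\tfrac{9}{16}u.
\]
Since $F_0\cap S=X$, no $t$-subspace $T\neq X$ of $S$ lies in $F_0$.
Lemma~\ref{branch}, applied to the $t$-cover $F_0$ of $\cG$, gives
$\mu(\cG_T)\leq[x+1]\eps_y$ for each such $T$. Every member of $\cG$ contains
$X$ or one of these $T$, so
\[
\mu(\cG)\leq1+[t+1][x+1]\eps_y=1+\theta(\ell,k)<\tfrac54.
\]
Then $\mu(\cF)\mu(\cG)<\frac{45}{64}u$, which contradicts \eqref{lower}.

\medskip
Every extremal pair is therefore one of the pairs in Lemma~\ref{sizes}, and its
value is the largest of $P(a,b)$, $P(b,a)$, $Q(a,b)$ and $Q(b,a)$.
Lemmas~\ref{ineq2} and~\ref{ineq3} identify the largest, which completes the
proof.
\end{proof}

\section{Three inequalities}\label{sec4}

We keep the notation of Section~\ref{sec3}.

\begin{lemma}\label{ineq1}
We have $u(1-u)<p(x,y)\leq u$.
\end{lemma}

\begin{proof}
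The upper bound is the union bound over the $[y+1]$ points of the given
subspace. For the lower bound, we may instead fix the $x$-subspace and choose a
random basis of the $(y+1)$-subspace, one vector at a time. This gives
\begin{equation}\label{product}
1-p(x,y)=\prod_{i=0}^{y}\frac{q^N-q^{x+i}}{q^N-q^i}
=\prod_{i=0}^{y}\left(1-\frac{[x]}{[N-i]}\right).
\end{equation}
As $[x]/[N-i]\geq q^i\eps_x$, the product is at most
$\prod_{i=0}^y(1+q^i\eps_x)^{-1}\leq(1+u)^{-1}$. Hence
$p(x,y)\geq u/(1+u)>u(1-u)$.
\end{proof}

\begin{lemma}\label{ineq2}
If $a>b$, then $P(a,b)>P(b,a)$ and $Q(a,b)>Q(b,a)$.
\end{lemma}

\begin{proof}
We have $Q(a,b)-Q(b,a)=[t+1](\eps_a-\eps_b)>0$. In \eqref{product}, the product
of the factors with $i<y$ is the probability that a random $x$-subspace and a
random $y$-subspace meet only in $0$, so it is symmetric in $x$ and $y$. The last
factor, $(q^N-q^{x+y})/(q^N-q^y)$, is smaller for $(x,y)=(a,b)$ than for
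$(x,y)=(b,a)$. Thus $p(a,b)>p(b,a)$. Also $\gamma_b>\gamma_a$, because
\[
{N\brack a}\Big/{N\brack b}=\prod_{i=1}^{a-b}\frac{[N-a+i]}{[b+i]}>q^{a-b}.
\qedhere
\]
\end{proof}

\begin{lemma}\label{ineq3}
If $b>t$, or if $b=t=1$ and $a\leq3$, then $P(a,b)>Q(a,b)$. Otherwise
$P(a,b)<Q(a,b)$.
\end{lemma}

\begin{proof}
Take $(x,y)=(a,b)$ and omit the arguments of $p$, $P$ and $Q$. If $b>t$, then
Lemma~\ref{ineq1} gives $P>\frac{15}{16}[b+1]\eps_a>[t+1]\eps_a>Q$. If $b<t$,
then $\gamma_b\leq q^t[t]/[N]<q^{2t-N}<\frac12$ and $\eps_b<\frac14$, so
\[
P\leq[t]\eps_a(1+\gamma_b)<\tfrac32[t]\eps_a
<\eps_a\bigl(1+q[t](1-\eps_b)\bigr)=Q.
\]

Now let $b=t$. Let $H$ be the given $(t+1)$-subspace in the definition of $p$,
and let $p_2$ be the proportion of $a$-subspaces meeting $H$ in dimension exactly
$2$. The average number of points of $H$ in an $a$-subspace is $u$. Hence
$p\leq u-qp_2$, with equality if $t=1$.

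For $t=1$ we have $p_2=\eps_a[a-1]/[N-1]$ and $\gamma_1=q^2/[N]$. Substitution
gives
\[
P-Q=\frac{q\eps_a}{[N]}
\left([3]-[a-1]\Bigl(q+\frac{q^2+1}{[N-1]}\Bigr)\right).
\]
The last factor is negative for $a\geq4$, and is at least $1-[4]/[N-1]>0$ for
$a\leq3$.

For $t\geq2$ we have $a\geq2$ and $N\geq4t+3$. A $2$-subspace $L$ of $H$ lies in
a proportion $\eps_a[a-1]/[N-1]>q\eps_a/[N]$ of the $a$-subspaces. By the union
bound in the quotient by $L$, a proportion at most $[t-1]\eps_a<\frac1{16}$ of
these meet $H$ in more than $L$. Therefore
\[
p_2>\frac{[t+1][t]}{q+1}\cdot\frac{q\eps_a}{[N]}\cdot\frac{15}{16}
\geq\frac58\,u\eps_t.
\]
Moreover ${N\brack t}\geq{N\brack2}$, so
$\gamma_t\leq q^{t+1}\eps_t[2]/[N-1]<q^{t+4-N}\eps_t<\frac18q\eps_t$. Using
$q[t]<[t+1]$ in the last step, we conclude that
\[
P<u\left(1-\tfrac58q\eps_t\right)\left(1+\tfrac18q\eps_t\right)
<u\left(1-\tfrac12q\eps_t\right)\leq u(1-\eps_t)<Q.\qedhere
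\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCN} A.E. Brouwer, A.M. Cohen and A. Neumaier, \emph{Distance-Regular
Graphs}, Springer, Berlin, 1989.

\bibitem{CLLW} M. Cao, M. Lu, B. Lv and K. Wang, $r$-cross $t$-intersecting
families for vector spaces, \emph{J. Combin. Theory Ser. A} 193 (2023), 105688.
Statement numbers refer to the January 2022 version, arXiv:2201.06339.

\bibitem{FT} P. Frankl and N. Tokushige, Invitation to intersection problems for
finite sets, \emph{J. Combin. Theory Ser. A} 144 (2016), 157--211.

\bibitem{FW} P. Frankl and R.M. Wilson, The Erd\H{o}s--Ko--Rado theorem for
vector spaces, \emph{J. Combin. Theory Ser. A} 43 (1986), 228--236.

\bibitem{Hsieh} W.N. Hsieh, Intersection theorems for systems of finite vector
spaces, \emph{Discrete Math.} 12 (1975), 1--16.

\bibitem{IK} F. Ihringer and A. Kupavskii, Structure of $t$-intersecting families
of vector spaces, arXiv:2605.02698.

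\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for forbidden
intersections problems, \emph{Adv. Math.} 445 (2024), 109653.

\bibitem{LLW} Y. Li, B. Lv and J. Wen, On the Frankl--Tokushige conjecture and
almost complete $r$-cross $t$-intersection theorems for vector spaces,
arXiv:2609.05848.

\bibitem{LWY} D. Liu, K. Wang and T. Yao, Non-trivial cross-$t$-intersecting
families for vector spaces with the maximum sum of sizes, arXiv:2606.16637.

\bibitem{ST} S. Suda and H. Tanaka, A cross-intersection theorem for vector
spaces based on semidefinite programming, \emph{Bull. Lond. Math. Soc.} 46
(2014), 342--348.

\bibitem{Tanaka} H. Tanaka, Classification of subsets with minimal width and dual
width in Grassmann, bilinear forms and dual polar graphs, \emph{J. Combin. Theory
Ser. A} 113 (2006), 903--910.

\bibitem{Tok} N. Tokushige, The eigenvalue method for cross $t$-intersecting
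families, \emph{J. Algebraic Combin.} 38 (2013), 653--662.

\bibitem{WL} J. Wen and B. Lv, On $r$-cross $t$-intersecting families for vector
spaces with large product of sizes, \emph{J. Combin. Theory Ser. A} (2026),
106127.

\end{thebibliography}
\end{document}
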